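\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\cat}{\mathsf{T}}
\newcommand{\subcat}{\mathsf{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Covers and Auslander-Reiten triangles]
{Covers and Auslander-Reiten triangles in subcategories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of J\o rgensen's theorem that
Auslander-Reiten triangles in an extension closed subcategory of a
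triangulated category correspond to covers of Auslander-Reiten
translates.

Both implications come from one lemma about homotopy pushouts.  No use
is made of duality, Krull-Schmidt decompositions, local endomorphism
rings, or the octahedral axiom.

As a consequence, one implication holds in every triangulated category,
and the other holds under a noetherian hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An Auslander-Reiten sequence is a short exact sequence which only just
fails to split: it becomes split when pushed out along any morphism
which is not a section, or pulled back along any morphism which is not
a retraction.  Such sequences were discovered by Auslander and Reiten
\cite{AR}.  They were carried over to subcategories by Auslander and
Smal\o\ \cite{AS2}, and to triangulated categories by Happel
\cite{Happel}.

J\o rgensen \cite{J} joined these two developments.  Let $\subcat$ be an
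extension closed subcategory of a suitable triangulated category
$\cat$, let $C$ in $\subcat$ satisfy $\Hom(C,\Sigma\subcat) \neq 0$,
and let
\[
  \xymatrix{ X \ar[r] & Y \ar[r] & C \ar[r] & {} }
\]
be an Auslander-Reiten triangle in $\cat$.  His main result,
\cite[thm.\ 3.1]{J}, says that an object $A$ begins an Auslander-Reiten
triangle
\[
  \xymatrix{ A \ar[r] & B \ar[r] & C \ar[r] & {} }
\]
in $\subcat$ precisely when it is the source of a $\subcat$-cover
$A \to X$.

The theorem has a precursor for modules in the work of Kleiner
\cite{Kleiner}, and it has several successors.  Liu, Ng, and Paquette
\cite{LNP} proved a version for exact categories, starting from a
description of Auslander-Reiten sequences by linear forms.  Fedele
\cite[thm.\ B]{Fedele} extended it to $\Hom$-finite $(d+2)$-angulated
categories.  For Krull-Schmidt extriangulated categories, Iyama,
Nakaoka, and Palu \cite[prop.\ 5.15]{INP} showed that a cover
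$A \to X$ yields an almost split extension which begins in some direct
summand of $A$.

The proof in \cite{J} treats the two implications by different methods.
To pass from a cover to a triangle, it combines Wakamatsu's Lemma, a
socle computation, and the Krull-Schmidt property to show that $A$ is
indecomposable, and it then uses the octahedral axiom and results of
Krause \cite{Krause} on minimal morphisms.  For the converse it compares
two bilinear forms, one of which is the Serre duality pairing of
Reiten and Van den Bergh \cite{RVdB}.

The proof given here has one method for both implications.  Each side
of the equivalence immediately supplies a morphism $\alpha : A \to X$
with the following property: if $\alpha$ factors through a morphism
$A \to A'$ in $\subcat$, then that morphism is a section.  A homotopy
pushout turns this property into an extension lemma, Lemma
\ref{lem:extension}, from which either side is recovered in a few
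lines.

Two ingredients are shared with \cite{J}, and both are proved below.
One is the well known Lemma \ref{lem:factor}, cf.\
\cite[sec.\ I.4]{Happel}.  The other is the last assertion of Lemma
\ref{lem:extension}, which for a cover is the substance of Wakamatsu's
Lemma, \cite[lem.\ 2.1]{J}.  The above property of $\alpha$ is akin to
the splitting injectivity of Auslander and Smal\o\ \cite{AS1}, and the
pushout imitates the classical proof that a module is injective if all
monomorphisms out of it split.  What I believe to be new is the use of
these ideas to bypass both the indecomposability of $A$ and the duality
argument.

Conventions and definitions take up the rest of this introduction.
Section \ref{sec:lemmas} contains the two lemmas, and Section
\ref{sec:main} deduces J\o rgensen's theorem.  Section \ref{sec:large},
which is not needed for the proof, records what the same argument gives
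without $\Hom$-finiteness.

\begin{Setup}
\label{set:blanket}
Let $k$ be a field, and let $\cat$ be a $k$-linear triangulated category
with suspension $\Sigma$ and finite dimensional $\Hom$ spaces.

Let $\subcat$ be a full subcategory, harmlessly assumed to be closed
under isomorphisms, which contains the middle term of a distinguished
triangle $A \to B \to C \to \Sigma A$ whenever it contains $A$ and $C$.
In particular, it then contains $A \oplus C$.
\end{Setup}

\begin{Remark}
In \cite{J} it is also assumed that $\cat$ is skeletally small with split
idempotents, and that $\subcat$ is closed under direct summands.  This
will not be needed.

The word {\em exactness} will refer to the following basic fact.  Let
$L \xrightarrow{\,i\,} M \xrightarrow{\,p\,} N$ be consecutive morphisms
in a distinguished triangle.  Then a morphism $x$ into $M$ factors
through $i$ if and only if $px = 0$, and a morphism $y$ out of $M$
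factors through $p$ if and only if $yi = 0$.
\end{Remark}

\begin{Definition}[{\cite[def.\ 1.3]{J}}]
\label{def:ar}
An {\em Auslander-Reiten triangle in $\subcat$} is a distinguished
triangle $A \to B \to C \to \Sigma A$ with $A$, $B$, $C$ in $\subcat$
such that $C \to \Sigma A$ is non-zero, every non-section $A \to A'$ in
$\subcat$ factors through $A \to B$, and every non-retraction
$C' \to C$ in $\subcat$ factors through $B \to C$.  For
$\subcat = \cat$ this is the usual notion.

Rotate the triangle to
$\Sigma^{-1}C \xrightarrow{\,\delta\,} A \to B \to C$.  By exactness,
the three conditions become conditions on $\delta$.
\begin{itemize}
  \item[(AR1)] $\delta \neq 0$.

  \item[(AR2)] $h\delta = 0$ for each non-section $h : A \to A'$ in
               $\subcat$.

  \item[(AR3)] $\delta\,\Sigma^{-1}(g) = 0$ for each non-retraction
               $g : C' \to C$ in $\subcat$.
\end{itemize}
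\end{Definition}

\begin{Definition}
\label{def:cover}
Let $\alpha : A \to X$ be a morphism in $\cat$ with $A$ in $\subcat$.

It is a {\em $\subcat$-precover} if every morphism from an object of
$\subcat$ to $X$ factors through it.  It is a {\em $\subcat$-cover} if,
in addition, it is {\em right minimal}: every $e : A \to A$ with
$\alpha e = \alpha$ is invertible.  {\em Envelopes} are defined dually.

It will be called {\em tight} if, whenever $\alpha$ is written as a
composition $A \xrightarrow{\,h\,} A' \to X$ with $A'$ in $\subcat$, the
morphism $h$ is a section.
\end{Definition}

\section{Lemmas}
\label{sec:lemmas}

\begin{Lemma}
\label{lem:factor}
Let $\Sigma^{-1}C \xrightarrow{\,w\,} X \to Y \to C$ be the rotation of
an Auslander-Reiten triangle in $\cat$.  Then $w$ factors through every
non-zero morphism $f : M \to X$, and through every non-zero morphism
$s : \Sigma^{-1}C \to M$.
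\end{Lemma}

\begin{proof}
Take a distinguished triangle
$M \xrightarrow{\,f\,} X \xrightarrow{\,h\,} Z \to \Sigma M$.  Since
$hf = 0$ and $f \neq 0$, the morphism $h$ is not a section.  So $hw = 0$
by (AR2), and $w$ factors through $f$ by exactness.  The second
assertion is dual, using (AR3).
\end{proof}

\begin{Lemma}[Extension Lemma]
\label{lem:extension}
Consider a commutative square
\[
  \xymatrix{
    \Sigma^{-1}C' \ar[r]^-{u} \ar[d]_{v} & A \ar[d]^{\alpha} \\
    A' \ar[r]_{f} & X
  }
\]
where $\alpha$ is tight and $A'$, $C'$ are in $\subcat$.  Then $u = av$
for some $a : A' \to A$.

In particular, taking $v = 0$ shows that
\begin{equation}
\label{equ:cancel}
  \Hom(\Sigma^{-1}C',\alpha)
  \mbox{ is injective for each $C'$ in $\subcat$.}
\end{equation}
\end{Lemma}

\begin{proof}
Form a homotopy pushout of $u$ and $v$, that is, a distinguished
triangle
\[
  \Sigma^{-1}C'
  \xrightarrow{\left(\begin{smallmatrix} u \\ -v \end{smallmatrix}\right)}
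  A \oplus A'
  \xrightarrow{(h \;\; h')}
  E \longrightarrow C'.
\]
Then $hu = h'v$, and $E$ is in $\subcat$ because $\subcat$ is closed
under extensions.  As $\alpha u - fv = 0$, exactness shows that
$(\alpha \;\; f)$ factors through $(h \;\; h')$.  Hence $\alpha$ factors
through $h$, and tightness provides an $r$ with $rh = \id_A$.  Now
$u = rhu = rh'v$, so $a = rh'$ will do.
\end{proof}

\section{Main Theorem}
\label{sec:main}

The categories $\cat$ and $\subcat$ are still as in Setup
\ref{set:blanket}.

\begin{Theorem}[{J\o rgensen, \cite[thm.\ 3.1]{J}}]
\label{thm:main}
Let $X \to Y \to C \to \Sigma X$ be an Auslander-Reiten triangle in
$\cat$, where $C$ is in $\subcat$ and $\Hom(C,\Sigma A_0) \neq 0$ for
some $A_0$ in $\subcat$.  For each object $A$ of $\subcat$, these two
statements are equivalent.
\begin{enumerate}
  \item  There is a $\subcat$-cover $A \to X$.

\smallskip

  \item  There is an Auslander-Reiten triangle
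         $A \to B \to C \to \Sigma A$ in $\subcat$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $P = \Sigma^{-1}C$, and let $w : P \to X$ be the non-zero morphism
of Lemma \ref{lem:factor}.

(i) $\Rightarrow$ (ii).  Let $\alpha : A \to X$ be a $\subcat$-cover.
It is tight: if $\alpha = fh$ with $h : A \to A'$ in $\subcat$, then
$f = \alpha a$ for some $a$, so $\alpha = \alpha ah$ and $ah$ is
invertible.

There is a non-zero morphism $P \to A_0$, so by Lemma \ref{lem:factor}
the morphism $w$ factors through $A_0$, and therefore through the cover.
Write
\[
  w = \alpha\delta
\]
and take a distinguished triangle
$P \xrightarrow{\,\delta\,} A \to B \to C$.  Then $B$ is in $\subcat$,
and it remains to check the conditions of Definition \ref{def:ar}.

(AR1) holds because $w \neq 0$.

For (AR2), let $h : A \to A'$ be a non-section in $\subcat$, and take a
distinguished triangle
$K \xrightarrow{\,i\,} A \xrightarrow{\,h\,} A' \to \Sigma K$.  Being
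tight, $\alpha$ does not factor through $h$, so $\alpha i \neq 0$ by
exactness.  Lemma \ref{lem:factor} gives an $s : P \to K$ with
$\alpha is = w = \alpha\delta$.  Then $\delta = is$ by
\eqref{equ:cancel}, whence $h\delta = his = 0$.

For (AR3), let $g : C' \to C$ be a non-retraction in $\subcat$.  Then
$\alpha\delta\,\Sigma^{-1}(g) = w\,\Sigma^{-1}(g) = 0$ by (AR3) for $w$,
so $\delta\,\Sigma^{-1}(g) = 0$ by \eqref{equ:cancel}.

\smallskip

(ii) $\Rightarrow$ (i).  Let $\delta : P \to A$ satisfy (AR1)--(AR3).
Lemma \ref{lem:factor} gives an $\alpha : A \to X$ with
\[
  w = \alpha\delta.
\]
It is tight: if $\alpha = fh$ with $h : A \to A'$ in $\subcat$, then
$fh\delta = w \neq 0$, so $h$ is a section by (AR2).  In particular, if
$\alpha e = \alpha$, then $e$ has a left inverse in the finite
dimensional algebra $\End(A)$ and is therefore invertible.  So $\alpha$
is right minimal.

To see that $\alpha$ is a precover, let $f : A' \to X$ be given with
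$A'$ in $\subcat$.  Choose pairs $(u_1,v_1), \ldots, (u_n,v_n)$ which
span the vector space
\[
  N = \{\, (u,v) \in \Hom(P,A) \times \Hom(P,A')
           \mid \alpha u = fv \,\}.
\]
Apply Lemma \ref{lem:extension}, with $C' = C^n$, to the morphisms
$(u_1 \; \cdots \; u_n)$ and $(v_1 \; \cdots \; v_n)$ out of $P^n$.  It
gives an $a : A' \to A$ with $u_j = av_j$ for each $j$, so
\begin{equation}
\label{equ:graph}
  u = av \;\; \mbox{for each $(u,v)$ in $N$.}
\end{equation}
Suppose that $f - \alpha a \neq 0$.  By Lemma \ref{lem:factor} there is
an $s : P \to A'$ with $(f - \alpha a)s = w = \alpha\delta$.  This says
that $(\delta + as, s)$ is in $N$, so $\delta + as = as$ by
\eqref{equ:graph}, contradicting $\delta \neq 0$.  Hence $f = \alpha a$.
\end{proof}

Passing to the opposite category gives the companion result,
\cite[thm.\ 3.2]{J}.

\begin{Theorem}
Let $A \to Y \to Z \to \Sigma A$ be an Auslander-Reiten triangle in
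$\cat$, where $A$ is in $\subcat$ and $\Hom(C_0,\Sigma A) \neq 0$ for
some $C_0$ in $\subcat$.  For each object $C$ of $\subcat$, these two
statements are equivalent.
\begin{enumerate}
  \item  There is a $\subcat$-envelope $Z \to C$.

\smallskip

  \item  There is an Auslander-Reiten triangle
         $A \to B \to C \to \Sigma A$ in $\subcat$.
\end{enumerate}
\end{Theorem}

\section{Auslander-Reiten triangles in large categories}
\label{sec:large}

In this section $\cat$ is an arbitrary triangulated category, not
necessarily linear over a field, and $\subcat$ is a full subcategory
closed under isomorphisms and extensions.

\begin{Theorem}
\label{thm:large}
In this generality, the implication {\rm (i)} $\Rightarrow$ {\rm (ii)}
of Theorem \ref{thm:main} remains true.  So does {\rm (ii)}
$\Rightarrow$ {\rm (i)}, provided that $\Hom(C,\Sigma M)$ is a
noetherian right $\End(C)$-module for each $M$ in $\subcat$.
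\end{Theorem}

\begin{proof}
The field and the finiteness of the $\Hom$ spaces were used only twice,
both times in (ii) $\Rightarrow$ (i).

The first use was to show that $\alpha e = \alpha$ makes $e$ invertible.
Tightness still gives an $r$ with $re = \id_A$.  Moreover,
$e\delta = \delta$ by \eqref{equ:cancel}, so
$r\delta = re\delta = \delta \neq 0$.  By (AR2) the retraction $r$ is
also a section.  Hence $r$ is invertible, and so is $e$.

The second use was to choose the pairs $(u_j,v_j)$.  Now $N$ is a
submodule of the noetherian right $\End(P)$-module
$\Hom(P,A \oplus A')$, so finitely many pairs can be chosen which
generate it.  The pairs $(u,v)$ with $u = av$ also form a submodule, so
\eqref{equ:graph} follows as before.
\end{proof}

The implication (ii) $\Rightarrow$ (i) does need some hypothesis.

\begin{Example}
Let $V$ be a $k$-vector space with a countably infinite basis, and let
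$W$ be the span of the coordinate forms in the dual space $V^*$.
Evaluation $W \times V \to k$ makes
\[
  R = \begin{pmatrix} k & 0 & 0 \\ V & k & 0 \\ k & W & k \end{pmatrix}
\]
into an algebra.  Let $\cat$ be the derived category of right
$R$-modules, and denote the rows of $R$ by $P$, $Q$, $A$.  They are
projective modules with endomorphism ring $k$, and $\Hom(P,Q) = V$,
$\Hom(Q,A) = W$, $\Hom(P,A) = k$.

Let $X$ be the $k$-dual of the first column, so
$\Hom(M,X) \cong \Hom(P,M)^*$ naturally for $M$ in $\cat$.  Then
$\Hom(P,X)$ is spanned by a non-zero morphism $w$, the ring $\End(X)$ is
$k$, and composition $\Hom(M,X) \times \Hom(P,M) \to kw$ is
non-degenerate.  If $hw \neq 0$, then $fhw \neq 0$ for some $f$ with
target $X$, so $fh$ is a non-zero scalar and $h$ is a section.
Similarly, $wg \neq 0$ forces $g$ to be a retraction.  So $w$ defines an
Auslander-Reiten triangle $X \to Y \to C \to \Sigma X$ in $\cat$ with
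$C = \Sigma P$.

Let $\subcat$ consist of the objects isomorphic to complexes
\[
  M = (\, P^n \xrightarrow{\;\partial\;} Q^m \oplus A^l \,)
\]
concentrated in degrees $-1$ and $0$, where $l,m,n \geq 0$.  It contains
$A$, $Q$, and $C$, and the mapping cone construction shows that it is
closed under extensions.  Choose $\delta : P \to A$ and
$\alpha : A \to X$ with $\alpha\delta = w$.

Then $\alpha$ is tight.  For suppose that it factors through a chain map
$h : A \to M$.  Then $h\delta$ is not null homotopic, so it lies outside
the finite dimensional subspace $\partial\Hom(P,P^n)$ of
$\Hom(P,M^0) = V^m \oplus k^l$.  Every linear form on a finite
dimensional subspace of $V^m \oplus k^l$ is induced by an element of
$\Hom(M^0,A) = W^m \oplus k^l$.  Hence there is an $r : M^0 \to A$ with
$r\partial = 0$ and $rh\delta = \delta$, and this is a chain map
$M \to A$ with $rh = \id_A$.

The verification of (AR1)--(AR3) in the proof of Theorem \ref{thm:main}
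used only that $\alpha$ is tight and that $\alpha\delta = w$.  So
statement (ii) holds.  Statement (i) fails, because $\Hom(Q,A) = W$ has
countable dimension and cannot map onto $\Hom(Q,X) \cong V^*$.
\end{Example}

\end{document}
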